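\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title[The number of collisions in the hard sphere gas]
{Large deviations of the number of collisions in the Newtonian hard
sphere gas:\\ anomalous upper tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of collisions in the deterministic gas of $N$ hard
spheres at equilibrium, in the Boltzmann--Grad limit and on time intervals
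$[0,T]$ of arbitrary length. As for the Kac walk, a deficit of collisions
has probability exponentially small in $N$, with a rate that stays bounded
as $T$ grows. An excess behaves in a completely different way: in every
dimension $d\ge2$ its probability is $\exp\{-(\log N)^{2+o(1)}\}$, and it is
produced by clusters of about $\log N$ spheres. If collisions with small
momentum transfer are discounted, the probability of an excess is
$\exp\{-N^{1/2+o(1)}\}$ for $d=2,3$. Hence the large deviation theory of the
empirical flow of the Kac walk does not carry over to Newtonian dynamics.
The main ingredient is an exactly solvable motion of $2k$ spheres with
$2^k-1$ collisions that survives perturbations of size $\ee^{-Ck}$.
\end{abstract}

\maketitle

\section{Introduction}

At low density a gas of hard spheres follows the Boltzmann equation with
probability close to one \cite{La,DHM}. The probability of any other
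evolution was first studied for stochastic collision models such as the Kac
walk \cite{Le,Re,He,BBBC}. For Newtonian dynamics and short times, Bodineau,
Gallagher, Saint-Raymond and Simonella \cite{BGSS1} then proved large
deviation bounds for the empirical measure, with a rate function of the same
form; see also \cite{Bo}. It is therefore natural to use the Kac walk as a
guide to the rare behaviour of the true gas.

Basile, Benedetto, Bertini and Heydecker \cite{BBBH} have analysed, for the
Kac walk, the number $q_{N,T}$ of collisions per particle and per unit of
time in $[0,T]$. They found a dynamical phase transition at its typical
value $\bar q$. Sending first $N$ and then $T$ to infinity, the cost of a
value $q<\bar q$ is $Nd\log(\bar q/q)$, with no dependence on $T$. The cost
of a value $q>\bar q$ is much larger than $N$, and it is of order $NT$ when
$q$ is large.

We address the same question for the Newtonian gas at equilibrium. Below
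$\bar q$ we find the same scale as for the Kac walk,
$$
\ee^{-CN}\le\bb P^N(q_{N,T}\le q)\le \ee^{-cN},\qquad 0<q<\bar q,
$$
with constants that do not depend on $T\ge1$. Above $\bar q$ we prove instead
$$
\exp\{-C(\log N)^2\}\le \bb P^N(q_{N,T}\ge q)\le
\exp\Big\{-c\,\frac{(\log N)^2}{\log\log N}\Big\},\qquad q>\bar q .
$$
The asymmetry found in \cite{BBBH} is thus reversed: for hard spheres an
excess of collisions is far more likely than a deficit. These estimates are
not limited to Lanford's time, and $T$ may grow as any power of $N$.

The excess is due to groups of about $\log N$ nearly touching spheres. Such
a group can perform more collisions than the rest of the gas in a vanishing
time. Almost all of these collisions are very soft, and one may suspect that
the anomaly disappears if they are ignored. It does not. For the total
momentum transfer, or for the number of collisions whose momentum transfer
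exceeds a fixed threshold, the upper tail is $\exp\{-N^{1/2+o(1)}\}$ in
dimensions two and three, and it is subexponential in all dimensions. There
is no conflict with \cite{BGSS1}, because the events we construct involve
$o(N)$ particles. Our results do show that the cluster expansion of
\cite{BGSS2}, which covers observables at most linear in the size and energy
of a cluster, cannot be extended to the number of collisions.

The proofs link these tails to Sinai's problem on the maximal number $K(k)$
of collisions of $k$ spheres in $\bb R^d$. Burago, Ferleger and Kononenko
\cite{BFK} proved that $K(k)$ is finite, and Burdzy \cite{Bu} that
$\log K(k)\le c_d\,k\log k$. Burago and Ivanov \cite{BI} showed that $K(k)$
grows at least exponentially for $d\ge3$, and Qiu \cite{Qi} has recently
done so for $d=2$. These constructions rest on continuity arguments and do
not quantify the measure of the resulting set of initial data. Bounds on the
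measure of the data with many collisions, in particular for a dilute gas in
a box, are asked for in \cite[Question 2]{BI}. Theorem~\ref{t:up} below
gives nearly matching bounds of this kind in the Boltzmann--Grad regime.

For the lower bound we take from \cite{BI} the reduction to a tangent cone,
the comb-shaped contact graph, and the idea of doubling the collision
frequency from one tooth of the comb to the next. The new point is an exact
solution in which the angles of the comb do not degenerate as $k$ grows, so
that all its scales are at least $\ee^{-Ck}$. We combine it with a stability
estimate in which errors add up, rather than multiply, along exponentially
many collisions. For the upper bounds we use stationarity to pass to short
time windows, and there we use dynamical clusters in the spirit of
\cite{BGSS2}. The last ingredient is a periodic version of Serre's bound
\cite{Se} on the total momentum transfer.

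To our knowledge the tails of the total number of collisions of the
Newtonian gas had not been determined before, even for short times. The
collision statistics of a single tagged particle are studied, by kinetic
theory and simulations, in \cite{VWT}.

\section{Background and results}

\subsection*{Microscopic model and empirical observables}
Fix $d\ge2$ and let $\bb T^d=\bb R^d/\bb Z^d$. We consider $N$ spheres of
unit mass and diameter $\ve$ on $\bb T^d$, in the Boltzmann--Grad scaling
$$
N\ve^{d-1}=1 .
$$
Let $\mc D_k$ be the set of $z=(x_i,v_i)_{i\le k}\in(\bb T^d\times\bb R^d)^k$
such that $\dist(x_i,x_j)>\ve$ for $i\ne j$. The spheres move freely until
$x_i-x_j=\ve\omega$ for some pair and some unit vector $\omega$. The
velocities of that pair then become
$$
v_i'=v_i+\alpha\omega,\qquad v_j'=v_j-\alpha\omega,\qquad
\alpha=-(v_i-v_j)\cdot\omega .
$$
We call $\alpha$ the \emph{impulse} of the collision. For Lebesgue almost
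every initial datum, on $\bb T^d$ or on $\bb R^d$, the motion is defined for
all times, and the collisions are binary, have positive impulse, occur at
distinct times and do not accumulate. The flow preserves the Lebesgue
measure. For these facts see \cite{Al,CIP}. We discard the exceptional null
sets without further mention.

Let $M$ be the standard Gaussian measure on $\bb R^d$. We write $\bb P_0$ and
$\bb E_0$ for probability and expectation when the $(x_i,v_i)$ are
independent with law $\de x\,M(\de v)$, and we set $Z_k=\bb P_0(\mc D_k)$.
The initial datum of the gas is sampled from the Gibbs measure
$$
\bb P^N=\bb P_0(\,\cdot\mid\mc D_N),
$$
which is invariant. There is no other source of randomness.

For a measurable $F\colon(0,\infty)\to[0,\infty)$, let $\mc N_T(F)$ be the sum
of $F(\alpha)$ over the collisions in $[0,T]$, and let
$q_{N,T}(F)=\mc N_T(F)/(NT)$. With
$B(u,\omega)=\frac12|u\cdot\omega|$ and $\de\omega$ the surface measure on
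the unit sphere, the Boltzmann prediction for $q_{N,T}(F)$ is
$$
\bar q(F)=\frac12\int M(\de v)M(\de v_*)\de\omega\,B(v-v_*,\omega)\,
F\big(|(v-v_*)\cdot\omega|\big).
$$
When $F=1$ we write $\mc N_T$, $q_{N,T}$ and $\bar q$. For a system of two
spheres, the classical formula for the flux of the Lebesgue measure through
the collision surface reads
\begin{equation}\label{flux}
\bb E_0\big[\one_{\mc D_2}\,\mc N_\tau(F)\big]=2\tau\ve^{d-1}\bar q(F).
\end{equation}
We denote by $\kappa_j$ the volume of the unit ball of $\bb R^j$, so that
$\bar q=\frac12\kappa_{d-1}\bb E_0|v_1-v_2|$.

Given a time window, the \emph{collision graph} joins two spheres if they
collide in that window. A \emph{cluster} is a connected component of this
graph with at least two spheres.

Let $K(k)$ be the maximal number of collisions of $k$ identical spheres in
$\bb R^d$, over trajectories without simultaneous collisions. We shall use
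Burdzy's theorem \cite[Theorem 1.1]{Bu}: there is $c_d\ge1$ such that
\begin{equation}\label{burdzy}
K(k)\le\exp\{c_d\,k\log k\},\qquad k\ge2 .
\end{equation}
The letters $c$ and $C$ denote positive constants that do not depend on $N$
and may change from line to line. Throughout, $N$ is assumed to be large.

\subsection*{Main results}
The first theorem describes the upper tail of the number of collisions, from
just above its typical value up to stretched exponential values.

\begin{theorem}\label{t:up}
Fix $q>\bar q$ and $A\ge1$. There are $c,C>0$, depending only on $d,q,A$,
such that for all large $N$, all $T\in[A^{-1},N^A]$ and all
$n\in[qNT,\ee^{1/(8\ve)}]$,
\begin{equation}\label{main}
\exp\{-C(\log n)^2\}\le\bb P^N(\mc N_T\ge n)\le
\exp\Big\{-c\,\frac{(\log n)^2}{\log\log n}\Big\}.
\end{equation}
In particular, uniformly in $T\in[A^{-1},N^A]$,
$$
\bb P^N(q_{N,T}\ge q)=\exp\{-(\log N)^{2+o(1)}\}.
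$$
\end{theorem}

The two sides of \eqref{main} differ by a factor $\log\log n$ in the
exponent. This factor comes only from the logarithm in \eqref{burdzy}: a
bound $K(k)\le C^k$ would remove it with no other change in the proof. The
next statement identifies the source of the excess.

\begin{proposition}\label{p:mech}
Fix $T>0$ and $\bar q<q'<q$, and divide $[0,T]$ into $\lceil T\sqrt N\rceil$
equal windows. There are $c,C>0$ such that the following has probability
tending to one under $\bb P^N(\,\cdot\mid q_{N,T}\ge q)$. At least
$(q-q')NT$ collisions take place in clusters, relative to these windows,
whose size lies between $c\log N/\log\log N$ and $C\log N$.
\end{proposition}

We next discount soft collisions. The following theorem covers the total
momentum transfer, $F(\alpha)=\alpha$, and the number of hard collisions,
$F=\one_{[\alpha_0,\infty)}$ with $\alpha_0>0$. Set
$$
\ell_N=\min\{\sqrt N,\ve^{-1}\}.
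$$

\begin{theorem}\label{t:hard}
Assume that $F(\alpha)/\alpha$ is bounded and that $F$ is bounded away from
zero on some interval. Fix $T>0$ and $q>\bar q(F)$. There are $c,C>0$ such
that for all large $N$
$$
\exp\Big\{-C\frac{N}{\ell_N}\log N\Big\}\le
\bb P^N\big(q_{N,T}(F)\ge q\big)\le\exp\{-c\,\ell_N\}.
$$
In particular, for $d=2,3$ this probability is $\exp\{-N^{1/2+o(1)}\}$.
\end{theorem}

For $d\ge4$ the two powers of $N$ do not match, but the lower bound is still
$\ee^{-o(N)}$. A deficit of collisions, on the contrary, is exponentially
rare.

\begin{theorem}\label{t:low}
Fix $q\in(0,\bar q)$. There is $c=c(d,q)>0$ such that, for every $A\ge1$ and
every sequence $T=T_N\in[1,N^A]$,
$$
-d\log\frac{\bar q}{q}\le\liminf_{N\to\infty}\frac1N\log\bb P^N(q_{N,T}\le q)
\le\limsup_{N\to\infty}\frac1N\log\bb P^N(q_{N,T}\le q)\le-c .
$$
\end{theorem}

The constant on the left is the second order rate function of \cite{BBBH}.
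Here it is only a bound, and we do not identify the exact rate.

\begin{corollary}\label{c:free}
Let $\psi_{N,T}(s)=(NT)^{-1}\log\bb E^N\ee^{s\mc N_T}$. If $s>0$, then
$\psi_{N,T}(s)\to+\infty$ as $N\to\infty$, for every $T>0$. The same holds
with $\mc N_T(F)$ in place of $\mc N_T$, for $F$ as in Theorem~\ref{t:hard}.
If $s\le0$, then $\psi_{N,T}(s)\le0$ and
$\lim_{T\to\infty}\liminf_{N\to\infty}\psi_{N,T}(s)=0$.
\end{corollary}

Theorem~\ref{t:up} also shows that, however small $T$ is, the laws of
$q_{N,T}$ satisfy no large deviation upper bound at speed $N$ with a good
rate function. Indeed such a function would vanish at arbitrarily large
points. The same is then true of the empirical flow in the weak topology,
since $Tq_{N,T}$ is its total mass. For the Kac walk this upper bound does
hold \cite{BBBC}.

The analysis of \cite{BBBH} is carried out at fixed energy and momentum. Let
$\bb P^N_{\rm mc}$ be the uniform probability on the set of $z\in\mc D_N$
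with $\sum_iv_i=0$ and $\sum_i|v_i|^2=dN$.

\begin{corollary}\label{c:mc}
Both bounds of Theorem~\ref{t:up} with $n=qNT$, and the upper bound of
Theorem~\ref{t:low}, hold with $\bb P^N_{\rm mc}$ in place of $\bb P^N$.
\end{corollary}

\section{Dynamical clusters}

In this section the window is $[0,\tau]$. During this window a cluster moves
as if the other spheres were absent. For a set $S$ of spheres we write $z_S$
for its initial data and define its \emph{weight}
$$
w_S=\sum_{i\in S}w_i,\qquad w_i=1+|v_i|^2 .
$$
The weight of an isolated system is conserved. We omit the subscript $S$
when the set is clear. Let $\mc G_k\subset\mc D_k$ be the set of data for
which the isolated system of $k$ spheres has a connected collision graph in
$[0,\tau]$. The first lemma is a tree bound of the type used in
\cite{BGSS2}.

\begin{lemma}\label{l:tree}
There is $C_0=C_0(d)$ such that, for all $\tau>0$ and $2\le k\le N$,
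$$
\binom Nk\,\bb E_0\big[\one_{\mc G_k}\ee^{w/8}\big]\le N(C_0\tau)^{k-1}.
$$
\end{lemma}

\begin{proof}
Fix the initial velocities. For $S\subset\{1,\dots,k\}$, let $\mu_S(t)$ be
the measure of the set of non-overlapping positions $(x_i)_{i\in S}$ for
which the isolated system $S$ has a connected collision graph in $[0,t]$.
Thus $\mu_S=1$ if $|S|=1$.

If $|S|\ge2$, the graph becomes connected at a collision between two
components $S_1$ and $S_2$, which until then have moved as isolated systems.
Fix these two isolated motions, and let $s_*$ be the first time at which both
have connected graphs. Translating $S_2$ by $y\in\bb T^d$ preserves the
Lebesgue measure and the internal motion of $S_2$, so we may average over
$y$. Consider the set of $y$ for which $i\in S_1$ and $j\in S_2$ are apart at
time $s_*$ and touch during $(s_*,t]$. It is swept by a ball of radius $\ve$
moving with velocity $v_i(s)-v_j(s)$, and so has measure at most
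$\kappa_{d-1}\ve^{d-1}\int_{s_*}^t|v_i(s)-v_j(s)|\de s$. By
$2|v|\le1+|v|^2$ and the conservation of the weights,
$$
\sum_{i\in S_1,\,j\in S_2}|v_i(s)-v_j(s)|\le
\tfrac12|S_2|\,w_{S_1}+\tfrac12|S_1|\,w_{S_2}\le w_{S_1}w_{S_2}.
$$
Integrating over the positions and summing over the unordered partitions of
$S$,
\begin{equation}\label{smol}
\mu_S(t)\le\kappa_{d-1}\ve^{d-1}\sum_{\{S_1,S_2\}}w_{S_1}w_{S_2}
\int_0^t\mu_{S_1}(s)\mu_{S_2}(s)\de s .
\end{equation}

Let $\mc T_S$ be the sum, over the trees with vertex set $S$, of the product
of $w_iw_j$ over the edges $\{i,j\}$. Counting trees with a marked edge gives
$\sum_{\{S_1,S_2\}}w_{S_1}w_{S_2}\mc T_{S_1}\mc T_{S_2}=(|S|-1)\mc T_S$. By
\eqref{smol} and induction,
$\mu_S(t)\le(\kappa_{d-1}\ve^{d-1}t)^{|S|-1}\mc T_S$. For $|S|=k$, Cayley's
formula yields
$$
\mc T_S=w^{k-2}\prod_iw_i\le 8^{k-2}(k-2)!\,\ee^{w/8}\prod_iw_i .
$$
Since $N\ve^{d-1}=1$, the quantity to be estimated is at most
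$N(\kappa_{d-1}\tau)^{k-1}8^{k-2}(\bb E_0[w_1\ee^{w_1/4}])^k$. The last
expectation is finite.
\end{proof}

Set $\varrho=(1-\kappa_dN\ve^d)^{-1}$, which tends to $1$. Inserting the
spheres one at a time we get $Z_{j+1}\ge Z_j/\varrho$ for $j<N$. Hence
\begin{equation}\label{ZN}
Z_N\ge\varrho^{-N}=\ee^{-o(N)},
\end{equation}
and the law of any $j$ spheres under $\bb P^N$ has density at most
$Z_{N-j}/Z_N\le\varrho^j$ with respect to $\bb P_0$. For a symmetric function
$h\ge0$ on $\bigcup_{k\ge2}\mc D_k$ we define
$$
\Lambda(h)=\sum_{k=2}^N\binom Nk\varrho^k\,\bb E_0\big[\one_{\mc G_k}h\big].
$$

\begin{lemma}\label{l:exp}
With sums running over the clusters $S$ of the gas,
$$
\bb E^N\sum_Sh(z_S)\le\Lambda(h),\qquad
\bb E^N\exp\Big\{\sum_Sh(z_S)\Big\}\le\exp\{\Lambda(\ee^h-1)\}.
$$
\end{lemma}

\begin{proof}
If $S$ is a cluster then $z_S\in\mc G_{|S|}$, and the first bound follows
from the estimate of the marginals. For the second, expand
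$\prod_S[1+(\ee^{h(z_S)}-1)]$. The result is at most
$$
\sum_{r\ge0}\frac1{r!}\sum_{S_1,\dots,S_r}\prod_{i=1}^r
\one_{\mc G_{|S_i|}}(z_{S_i})\big(\ee^{h(z_{S_i})}-1\big),
$$
where the $S_i$ are arbitrary disjoint sets of at least two labels. By the
estimate of the marginals, the expectation of the inner sum is at most
$\Lambda(\ee^h-1)^r$.
\end{proof}

Let $C_1=4C_0$ and assume $C_1\tau\le1/2$. As $\varrho\le2$,
Lemma~\ref{l:tree} and \eqref{flux} give, for integers $j\ge1$,
\begin{equation}\label{Lam}
\Lambda\big(\ee^{w/8}\one_{k>j}\big)\le2N(C_1\tau)^j,\qquad
\Lambda\big(\mc N_\tau(F)\one_{k=2}\big)\le\varrho^2N\tau\,\bar q(F).
\end{equation}
Here $\mc N_\tau(F)$ refers to the isolated system. In particular, for
$W>0$,
\begin{equation}\label{big}
\begin{split}
\bb P^N(\text{some cluster has }|S|>j)&\le2N(C_1\tau)^j,\\
\bb P^N(\text{some cluster has }w_S>W)&\le N\ee^{-W/8}.
\end{split}
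\end{equation}

We finally bound the momentum transferred inside a cluster. In $\bb R^d$ such
an estimate is due to Serre \cite{Se}. On the torus we use an interaction
virial functional, a device familiar from kinetic and dispersive equations.

\begin{lemma}\label{l:vir}
There are $c_2,C>0$, depending only on $d$, with the following property. For
an isolated system of $k$ spheres on $\bb T^d$ with $k\ve\le c_2$, the sum of
the impulses of the collisions in $[0,1]$ is at most $Cw^2$.
\end{lemma}

\begin{proof}
Fix an even function $\varphi$ on $\bb T^d$, smooth away from $0$ and equal
to $|x|$ for $|x|\le1/4$. For some $C_*>0$, its lift to $\bb R^d$ is such
that $\varphi+C_*|x|^2/2$ is convex. Set
$$
\mc V=\sum_{i<j}(v_i-v_j)\cdot\nabla\varphi(x_i-x_j)
=\sum_iv_i\cdot\sum_{l\ne i}\nabla\varphi(x_i-x_l).
$$
Then $|\mc V|\le Cw^2$, and between collisions
$\dot{\mc V}\ge-C_*\sum_{i<j}|v_i-v_j|^2\ge-C_*w^2$. At a collision with
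$x_i-x_j=\ve\omega$ the jump of $\mc V$ is
$$
\alpha\Big(2+\sum_{l\ne i,j}\omega\cdot
\big[\nabla\varphi(x_i-x_l)-\nabla\varphi(x_j-x_l)\big]\Big)
\ge\alpha\,(2-C_*k\ve),
$$
because $\nabla\varphi(x)+C_*x$ is monotone. With $c_2=1/C_*$ the jump is at
least $\alpha$. It remains to sum over the collisions.
\end{proof}

\section{From the tangent cone to the gas}

Near a configuration of touching spheres, the dynamics is approximated by a
billiard in a polyhedral cone. In this section we quantify this
approximation, whose qualitative form is \cite[Lemma 2.2]{BI}.

Consider $m$ spheres of unit diameter with centres
$a=(a_1,\dots,a_m)\in\bb R^{dm}$. Let $E$ be the set of \emph{contacts},
namely of the pairs $e=\{i,j\}$ with $|a_i-a_j|=1$. Let $\nu_e\in\bb R^{dm}$
have $i$-th component $a_i-a_j$, $j$-th component $a_j-a_i$, and all other
components zero. The linearised gap of $e$ is
$$
g_e(\xi)=\langle\nu_e,\xi\rangle=(a_j-a_i)\cdot(\xi_j-\xi_i),\qquad
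\xi\in\bb R^{dm}.
$$
We have $|\nu_e|^2=2$, disjoint contacts have orthogonal vectors, and
\begin{equation}\label{gram}
\langle\nu_{\{i,j\}},\nu_{\{i,l\}}\rangle=(a_j-a_i)\cdot(a_l-a_i),\qquad
j\ne l .
\end{equation}
The map $R_e=I-\nu_e\otimes\nu_e$ is the orthogonal reflection in
$\{g_e=0\}$.

\begin{definition}\label{d:pat}
Let $\eta\in(0,1)$. An \emph{$\eta$-regular pattern} consists of a
configuration $a$, of times $0\le s_0<t_1<s_1<\dots<t_J<s_J\le1$ spaced by at
least $\eta$, of sets $E_1,\dots,E_J\subset E$, each made of pairwise
disjoint contacts and possibly empty, and of a continuous path
$\xi\colon[s_0,s_J]\to\bb R^{dm}$ whose velocity changes only at the times
$t_l$. We require that:
\begin{itemize}
\item[(i)] $|a_i-a_j|\ge1+\eta$ for $\{i,j\}\notin E$, and $m$, $|\xi|$,
$|\dot\xi|$ are at most $1/\eta$;
\item[(ii)] for $e\in E_l$, $g_e(\xi(t_l))=0$ and
$\alpha_{e,l}:=-g_e(\dot\xi(t_l-))\ge\eta$;
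\item[(iii)] $\dot\xi(t_l+)=\dot\xi(t_l-)+\sum_{e\in E_l}\alpha_{e,l}\nu_e$;
\item[(iv)] $g_e(\xi(t))\ge\eta$ for $e\in E\setminus E_l$ and
$t\in[s_{l-1},s_l]$.
\end{itemize}
The pairs $(e,l)$ with $e\in E_l$ are the \emph{collisions} of the pattern,
and the numbers $\alpha_{e,l}$ are their impulses.
\end{definition}

An $\eta$-regular pattern is also $\eta'$-regular for every $\eta'<\eta$.

\begin{lemma}\label{l:shadow}
There is an absolute constant $\eta_0>0$ with the following property.
Consider an $\eta$-regular pattern with $\eta\le\eta_0$, and set
$\delta=\eta^{10}$. Start $m$ spheres of unit diameter in $\bb R^d$ from
positions $a+\delta y$ and velocities $v$, where
$$
|y-\xi(s_0)|\le\delta,\qquad|v-\dot\xi(s_0)|\le\delta .
$$
Then the spheres do not overlap, and up to time $\delta(s_J-s_0)$ they
undergo exactly one collision for each collision of the pattern. The
corresponding impulses differ by at most $\eta$, and the $i$-th centre stays
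within $2\delta/\eta$ of $a_i$.
\end{lemma}

\begin{proof}
Write the positions at time $\delta(t-s_0)$ as $a+\delta y(t)$, so that the
velocities are $\dot y(t)$. The true gap of the contact $e=\{i,j\}$ is
$$
G_e(y)=\delta^{-1}\big(|a_j-a_i+\delta(y_j-y_i)|-1\big).
$$
When it vanishes, $\dot y$ is multiplied by
$I-\nabla G_e\otimes\nabla G_e$. For $|y|\le3/\eta$,
\begin{equation}\label{taylor}
G_e(y)=g_e(y)+O(\eta^8),\qquad\nabla G_e(y)=\nu_e+O(\eta^9).
\end{equation}
All implicit constants in this proof are absolute. Set
$D_l=|y(s_l)-\xi(s_l)|$ and $W_l=|\dot y(s_l)-\dot\xi(s_l)|$. We assume that
$D_{l-1},W_{l-1}\le\eta^5$ and study the interval $[s_{l-1},s_l]$.

\subsubsection*{Step 1. A candidate trajectory.}
Let $y^\circ$ and $\xi^\circ$ be the affine continuations of $y$ and $\xi$
from time $s_{l-1}$. Then $|y^\circ-\xi^\circ|\le2\eta^5$,
$|y^\circ|\le3/\eta$ and $|\dot y^\circ|\le2/\eta$. For $e\in E_l$, by (ii)
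and \eqref{taylor},
$$
G_e(y^\circ(t))=-\alpha_{e,l}(t-t_l)+O(\eta^5).
$$
This function is positive at $s_{l-1}$ and negative at $s_l$. It first
vanishes at a time $t_e=t_l+O(\eta^4)$, and the impulse at that time is
$\alpha_{e,l}+O(\eta^5)$. Let $\hat y$ be the path along which each pair in
$E_l$ moves as an isolated system, colliding exactly once at time $t_e$, and
the other spheres move freely.

\subsubsection*{Step 2. The error is transported by an isometry.}
Let $R=\prod_{e\in E_l}R_e$. By (ii) and (iii), $\xi=R\xi^\circ$ on
$[t_l,s_l]$. For $t>t_e$, the coordinates of the pair $e$ in $\hat y(t)$ are
those of
$$
y^\circ(t_e)+(t-t_e)(I-\nabla G_e\otimes\nabla G_e)\dot y^\circ ,
$$
with the gradient evaluated at $y^\circ(t_e)$. Since $G_e(y^\circ(t_e))=0$,
\eqref{taylor} gives
$|R_ey^\circ(t_e)-y^\circ(t_e)|=\sqrt2\,|g_e(y^\circ(t_e))|=O(\eta^8)$. Hence
the displayed path and its velocity are within $O(\eta^8)$ of
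$R_ey^\circ(t)$ and $R_e\dot y^\circ$. There are at most $1/\eta$ pairs in
$E_l$. Therefore, after the last of the times $t_e$,
\begin{equation}\label{iso}
\hat y=Ry^\circ+O(\eta^7),\qquad\dot{\hat y}=R\dot y^\circ+O(\eta^7).
\end{equation}

\subsubsection*{Step 3. The candidate is the true motion.}
Outside an interval of length $O(\eta^4)$ around $t_l$ we have shown that
$|\hat y-\xi|=O(\eta^5)$. Both speeds are at most $2/\eta$, so
$|\hat y-\xi|=O(\eta^3)$ on the whole of $[s_{l-1},s_l]$. By (iv) and
\eqref{taylor}, $G_e(\hat y)>0$ for $e\in E\setminus E_l$. By (i), the pairs
not in $E$ stay at distance at least $1+\eta-O(\eta^9)>1$. Thus $y=\hat y$ on
this interval.

As $R$ is an isometry, \eqref{iso} now gives
$$
W_l\le W_{l-1}+C\eta^7,\qquad
D_l\le D_{l-1}+(s_l-s_{l-1})W_{l-1}+C\eta^7 .
$$
Recall that $D_0,W_0\le\eta^{10}$, $J\le1/\eta$ and $s_J-s_0\le1$. Summing
these inequalities we get $D_l,W_l=O(\eta^6)$, which closes the induction if
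$\eta_0$ is small.
\end{proof}

\begin{lemma}\label{l:plant}
For each $V>0$ there is $C=C(d,V)$ such that the following holds for large
$N$. Consider an $\eta$-regular pattern of $m\le N$ spheres, with
$$
\eta\le1/N,\qquad\max_{i,j}|a_i-a_j|\le1/(2\ve),\qquad
\max_i|\dot\xi_i(s_0)|\le V .
$$
With $\bb P^N$-probability at least $\eta^{Cm}$, the first $m$ spheres of the
gas perform all the collisions of the pattern before time $\ve\eta^{10}$,
with errors at most $\eta$ in the impulses.
\end{lemma}

\begin{proof}
Rescale space and time by $\ve$ and project on $\bb T^d$. By the bound on the
diameter of $a$, the projection does not affect the motion described in
Lemma~\ref{l:shadow}. Let $U$ be the event that the first $m$ spheres have
positions $\ve(a+\delta y)$ and velocities $v$ as in that lemma. It is enough
that each coordinate of $y$ and $v$ be within $\eta^{11}$ of its target. As
$\ve\ge1/N\ge\eta$, we get $\bb P_0(U)\ge\eta^{Cm}$.

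Let $\Omega$ be the union of the balls of radius $3\ve$ centred at the points
$\ve a_i$. Let $U'$ be the event that the other $N-m$ spheres do not overlap,
have centres outside $\Omega$, and satisfy $\sum_{i>m}|v_i|^2\le2dN$. If left
alone, these spheres move by at most $\ve\delta\sqrt{2dN}\le\ve/2$ in a time
$\ve\delta$, while the first $m$ stay within $\ve/2$ of the points $\ve a_i$
until the pattern is completed. On $U\cap U'$ the two groups therefore do not
interact during this time, and the required collisions occur.

Let $Z_j'$ be the $\bb P_0$-probability that $j$ spheres do not overlap and
have centres outside $\Omega$. Since $|\Omega|\le Cm\ve^d\le C\ve$, we have
$Z'_{j+1}\ge Z'_j/2$ for $j<N$. Decomposing according to the centres that lie
in $\Omega$,
$$
Z_N\le Z_{N-m}\le\sum_r\binom{N-m}r|\Omega|^rZ'_{N-m-r}
\le(1+2|\Omega|)^NZ'_{N-m}\le\ee^{Cm\ve}Z'_{N-m}.
$$
By Markov's inequality $\bb P_0(U')\ge Z'_{N-m}/2$. We conclude that
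$\bb P^N(U\cap U')=\bb P_0(U)\bb P_0(U')/Z_N\ge
\frac12\ee^{-Cm\ve}\bb P_0(U)$.
\end{proof}

\section{A stable cascade of collisions}

\begin{proposition}\label{p:comb}
There is $c>0$ such that, for each $k\ge2$, there exists a
$c\,100^{-k}$-regular pattern of $2k$ spheres with at least $2^k-1$
collisions, for which $\max_{i,j}|a_i-a_j|\le k+2$ and
$\max_i|\dot\xi_i(s_0)|\le3$.
\end{proposition}

By Lemma~\ref{l:shadow}, the data of $2k$ spheres of unit diameter in
$\bb R^d$ that produce at least $2^k-1$ collisions thus contain a ball of
radius $\ee^{-Ck}$ in phase space, with all speeds of order one.

\subsubsection*{Strategy of the proof}
The contacts form a comb, and the $j$-th level of the comb has two of them.
They collide alternately, each with period $2^{1-j}$. We tune one angle per
level so that both give the same kick to the next level, which is then driven
with period $2^{-j}$. The reaction of the next level is not neglected. It has
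enough symmetry to be absorbed exactly in the values of the impulses.

\begin{proof}
The construction takes place in a fixed plane of $\bb R^d$.

\subsubsection*{Step 1. The configuration.}
Let $\phi=1/20$ and $\vartheta=\pi/4-\phi/2$. Let
$\psi_1,\dots,\psi_{k-1}\in(\phi,3\phi)$ be angles to be chosen, and put
$\chi_j=\vartheta+\phi+\psi_j$. The centres are
$$
\begin{aligned}
P_j&=\big(j\cos\vartheta,\ \tfrac12(-1)^j\sin\vartheta\big),&&0\le j\le k,\\
Q_j&=P_j+\big(\cos\chi_j,\ (-1)^j\sin\chi_j\big),&&1\le j\le k-1 .
\end{aligned}
$$
The pairs $e_j=\{P_{j-1},P_j\}$, $1\le j\le k$, and $f_j=\{P_j,Q_j\}$,
$1\le j\le k-1$, are contacts and form a tree. In particular the
configuration has diameter at most $k+2$.

All other pairs are at distance at least $1.09$. To check this, note that
$\cos\vartheta>0.724$, $\sin\vartheta>0.68$, $0.57<\cos\chi_j<0.653$ and
$\sin\chi_j>0.75$. If the indices of $Q_i$ and of another centre have
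opposite parity, their ordinates differ by more than $1.4$. In all remaining
cases except $\{Q_i,P_{i+2}\}$, the abscissae differ by more than $1.3$.
Finally,
$$
|Q_i-P_{i+2}|^2=1+4\cos\vartheta\,(\cos\vartheta-\cos\chi_i)>1.2 .
$$

Set $\sigma=\sin\phi$, $\sigma_j=\sin\psi_j$ and $b_j=\cos(\phi+\psi_j)$. By
\eqref{gram}, the only nonzero scalar products between distinct contacts are
\begin{equation}\label{gram2}
\langle\nu_{e_j},\nu_{e_{j+1}}\rangle=-\sigma,\qquad
\langle\nu_{f_j},\nu_{e_{j+1}}\rangle=-\sigma_j,\qquad
\langle\nu_{e_j},\nu_{f_j}\rangle=-b_j .
\end{equation}

\subsubsection*{Step 2. The angles and the impulses.}
We look for angles $\psi_j$ and for positive numbers
$\alpha_0,\dots,\alpha_k$ and $\beta_1,\dots,\beta_{k-1}$ such that
$2\alpha_k=\sigma\alpha_{k-1}$ and, for $1\le j\le k-1$,
\begin{align}
\sigma_j\beta_j&=\sigma\alpha_j,\label{E1}\\
2\beta_j&=b_j\alpha_j+2\sigma_j\alpha_{j+1},\label{E2}\\
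2\alpha_j&=\sigma\alpha_{j-1}+b_j\beta_j+2\sigma\alpha_{j+1}.\label{E3}
\end{align}
Define $\beta_j$ by \eqref{E1} and write $\alpha_j=\sigma r_j\alpha_{j-1}$.
The system becomes $r_k=1/2$ and
\begin{align}
\sin\psi_j\big[\cos(\phi+\psi_j)+2\sigma r_{j+1}\sin\psi_j\big]&=2\sigma,
\label{F1}\\
1/r_j&=2-b_j\sigma/\sigma_j-2\sigma^2r_{j+1}.\label{F2}
\end{align}
We solve it by descending induction on $j$. Suppose $r_{j+1}\in[1/2,1]$. The
left side of \eqref{F1} is at most $\sigma(1+2\sigma^2)<2\sigma$ for
$\psi_j=\phi$, and at least $\sin3\phi\cos4\phi>0.14>2\sigma$ for
$\psi_j=3\phi$. There is therefore a solution $\psi_j\in(\phi,3\phi)$, and
$\sigma\le\sigma_j\le3\sigma$. From \eqref{F1} we get
$\sigma/\sigma_j\le\frac12+3\sigma^2<0.51$, so \eqref{F2} defines
$r_j\in[1/2,1]$.

Normalise $\alpha_1=1$, and put $\lambda_{e_j}=\alpha_j$ and
$\lambda_{f_j}=\beta_j$. Since $1/41<\sigma r_j<1/20$ and
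$\alpha_j/3\le\beta_j\le\alpha_j$,
\begin{equation}\label{size}
\min_{e\in E}\lambda_e\ge41^{-k},\qquad\sum_{e\in E}\lambda_e\le3 .
\end{equation}

\subsubsection*{Step 3. Periodic gaps.}
The contact $e_j$ will collide at the set $\Theta_{e_j}$ of odd multiples of
$2^{-j}$, and $f_j$ at the set $\Theta_{f_j}$ of even multiples of $2^{-j}$.
Two contacts with a common sphere have disjoint sets of times. Let $\Pi'_j$
and $\Pi_j$ be the counting measures of the odd and of the even multiples of
$2^{-j}$, so that
\begin{equation}\label{double}
\Pi_{j-1}+\Pi'_{j-1}=\Pi_j .
\end{equation}
Consider the following equations for functions $\gamma_e$ on $\bb R$, where
$1\le j\le k-1$:
\begin{equation}\label{ode}
\begin{aligned}
\ddot\gamma_{e_j}&=2\alpha_j\Pi_j'-(\sigma\alpha_{j-1}+b_j\beta_j)\Pi_j
-\sigma\alpha_{j+1}\Pi'_{j+1},\\
\ddot\gamma_{f_j}&=2\beta_j\Pi_j-b_j\alpha_j\Pi'_j
-\sigma_j\alpha_{j+1}\Pi'_{j+1},\\
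\ddot\gamma_{e_k}&=2\alpha_k\Pi'_k-\sigma\alpha_{k-1}\Pi_k .
\end{aligned}
\end{equation}
Let $e$ be a contact with index $j\le k$. The right side of its equation has
period $2^{1-j}$. It has zero mass per period, by \eqref{E2}, \eqref{E3} and
$2\alpha_k=\sigma\alpha_{k-1}$. There is thus a unique continuous solution
$\gamma_e$ with this period that vanishes on $\Theta_e$.

The right side is also symmetric about each point of $\Theta_e$, and by
uniqueness so is $\gamma_e$. At these points $\dot\gamma_e$ jumps by
$2\lambda_e$. Hence
\begin{equation}\label{elastic}
\dot\gamma_e(t\pm)=\pm\lambda_e,\qquad t\in\Theta_e ,
\end{equation}
which is the law of elastic reflection. All the other atoms of
$\ddot\gamma_e$ are negative and lie at distance at least $2^{-j-1}$ from
$\Theta_e$. So $\gamma_e$ is concave between consecutive points of
$\Theta_e$, and
\begin{equation}\label{gapb}
\lambda_e\min\{\dist(t,\Theta_e),2^{-j-1}\}\le\gamma_e(t)\le\lambda_e,\qquad
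|\dot\gamma_e|\le\lambda_e .
\end{equation}

\subsubsection*{Step 4. The path.}
Let $J=2^k-1$, $t_l=l\,2^{-k}$, $s_l=(l+\frac12)2^{-k}$, and
$E_l=\{e\colon t_l\in\Theta_e\}$. Each $E_l$ consists of disjoint contacts
and contains one of the $e_j$.

Since the contacts form a tree, we can choose $\xi(s_0)$ with
$g_e(\xi(s_0))=\gamma_e(s_0)$ for all $e$. Indeed, assign the value $0$ to
$P_0$ and, on crossing a contact $e$ away from $P_0$, add $\gamma_e(s_0)$
times the unit vector in the direction of crossing. Choose $\dot\xi(s_0)$ in
the same way from the numbers $\dot\gamma_e(s_0)$. By \eqref{size} and
\eqref{gapb}, $|\xi_i(s_0)|\le3$ and $|\dot\xi_i(s_0)|\le3$ for every sphere
$i$. Define $\xi$ on $[s_0,s_J]$ by
$$
\ddot\xi=\sum_{l=1}^J\delta_{t_l}\sum_{e\in E_l}\lambda_e\nu_e ,
$$
where $\delta_t$ is the Dirac mass at $t$.

We claim that $g_e(\xi)=\gamma_e$ for all $e$. By \eqref{E1} and
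\eqref{double}, for $j\ge2$ the contribution of $e_{j-1}$ and $f_{j-1}$ to
$g_{e_j}(\ddot\xi)$ is
$$
-\sigma\alpha_{j-1}\Pi'_{j-1}-\sigma_{j-1}\beta_{j-1}\Pi_{j-1}
=-\sigma\alpha_{j-1}\Pi_j .
$$
For $j=1$ there is no such contribution, but $\Pi_1$ vanishes on $(0,1)$. The
other terms of \eqref{ode} are read off from \eqref{gram2}. Thus $g_e(\xi)$
and $\gamma_e$ solve the same equation with the same data, which proves the
claim.

Conditions (ii) and (iii) of Definition~\ref{d:pat} now follow from
\eqref{elastic} and \eqref{size}, with $\alpha_{e,l}=\lambda_e$. By
\eqref{gapb}, the gaps in (iv) are at least $41^{-k}2^{-k-1}$. The velocity
changes by reflections, so $|\dot\xi|\le3\sqrt{2k}$ and
$|\xi|\le6\sqrt{2k}$. Together with Step 1 this gives (i). The pattern is
therefore $c\,100^{-k}$-regular, and it has at least $J$ collisions.
\end{proof}

\section{Supertypical fluctuations}

\begin{proof}[Proof of Theorem~\ref{t:up}]
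$~$
\subsubsection*{Step 1. Lower bound.}
Let $k=\lceil\log_2(n+1)\rceil$. Since $\log n\le1/(8\ve)$ and $\ve\ge1/N$,
we have $k+2\le1/(2\ve)$ and $2k\le N$. Apply Lemma~\ref{l:plant} to the
pattern of Proposition~\ref{p:comb}, with $\eta=\min\{1/N,c\,100^{-k}\}$.
With probability at least $\eta^{2Ck}$, there are at least $2^k-1\ge n$
collisions before time $\ve\eta^{10}\le T$. As $n\ge qN/A$, both $k$ and
$\log(1/\eta)$ are at most $C\log n$. The lower bound follows.

\subsubsection*{Step 2. Reduction to small clusters.}
Let $L\in[\log N,1/(8\ve)]$ be a parameter. Divide $[0,T]$ into
$\lceil T\ee^{L/2}\rceil\le2T\ee^{L/2}$ equal windows, whose length $\tau$
lies in $[\frac12\ee^{-L/2},\ee^{-L/2}]$. Set
$$
k_0=\Big\lfloor\frac{L}{8c_d\log L}\Big\rfloor ,
$$
and call a cluster $S$ \emph{small} if $|S|\le k_0$ and $w_S\le L^3$. By
stationarity, \eqref{big} holds in each window. Note that
$NT\le\ee^{(A+1)L}$ and that $k_0$ diverges with $N$. Hence, for any integer
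$j\ge k_0$, the probability that some window has a cluster with $|S|>j$ or
$w_S>L^3$ is at most
\begin{equation}\label{bad}
2NT\ee^{L/2}\big[2(C_1\ee^{-L/2})^j+\ee^{-L^3/8}\big]
\le\ee^{-jL/4}+\ee^{-L^3/9}.
\end{equation}
Taking $j=k_0$, all clusters are small except on an event of probability at
most $\exp\{-cL^2/\log L\}$.

In a small cluster all speeds are at most $L^{3/2}$ throughout the window. By
connectedness, the cluster stays in a ball of radius
$k_0(\ve+3\tau L^{3/2})$, which tends to zero uniformly in $L$. Its motion is
then the projection of a motion in $\bb R^d$. By \eqref{burdzy}, a small
cluster has at most $\ee^{L/8}$ collisions. A small cluster of two spheres
has exactly one.

\subsubsection*{Step 3. Upper bound for $n>N^{4(A+1)}$.}
Take $L=\log n$. If all clusters are small, then
$$
\mc N_T\le2T\ee^{L/2}\cdot N\cdot\ee^{L/8}\le2n^{7/8}<n .
$$
The bound follows from Step 2.

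\subsubsection*{Step 4. Upper bound for $n\le N^{4(A+1)}$.}
Here $\log n$ is comparable to $\log N$, so it suffices to consider $n=qNT$.
Take $L=\log N$ and $\theta=N^{-1/8}$. Let $X$ be the number of collisions in
the small clusters of a given window. We apply Lemma~\ref{l:exp} with
$h=\theta\mc N_\tau$ on small clusters and $h=0$ on the others. By Step 2,
$h\le1$, and $\ee^h-1\le(\ee^\theta-1)\mc N_\tau$ on clusters of two spheres.
By \eqref{Lam},
$$
\log\bb E^N\ee^{\theta X}\le\varrho^2(\ee^\theta-1)N\tau\bar q+4N(C_1\tau)^2
=\theta N\tau\,(\bar q+o(1)),
$$
because $N\tau^2\le1$ and $\theta N\tau\ge\frac12N^{3/8}$. For any
$q'>\bar q$, Chebyshev's inequality gives
$\bb P^N(X\ge q'N\tau)\le\exp\{-cN^{3/8}\}$. There are polynomially many
windows, so
\begin{equation}\label{small}
\bb P^N\big(\text{the small clusters have at least $q'NT$ collisions in all}
\big)\le\ee^{-cN^{3/8}}.
\end{equation}
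With $q'=q$, this and Step 2 complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mech}]
The windows are those of the previous proof with $L=\log N$. The event on
which we condition has probability at least $\ee^{-C'L^2}$ for some $C'$. The
event in \eqref{small}, and the event in \eqref{bad} with
$j=\lceil8C'L\rceil$, have probability $o(\ee^{-C'L^2})$. Outside these two
events, the small clusters have fewer than $q'NT$ collisions, and every other
cluster satisfies $k_0<|S|\le j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
$~$
\subsubsection*{Upper bound.}
Divide $[0,T]$ into a fixed number of equal windows, of length
$\tau\le\min\{1,1/(2C_1)\}$ to be chosen. Call a cluster \emph{light} if
$w\le c_2\ell_N$. By \eqref{big}, all clusters in all windows are light
except with probability $\ee^{-c\ell_N}$. A light cluster has
$|S|\ve\le c_2$, so Lemma~\ref{l:vir} gives $\mc N_\tau(F)\le C_2w^2$, with
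$C_2$ depending on $d$ and $F$.

Set $\theta=(16C_2c_2\ell_N)^{-1}$. Let $h=\theta\mc N_\tau(F)$ on light
clusters and $h=0$ on the others. Then
$h\le\min\{C_2\theta w^2,\,w/16\}$, and hence
$$
\ee^h-1\le h\ee^h\le C\theta\ee^{w/8},\qquad
\ee^h-1\le h+h^2\ee^h\le h+C\theta^2\ee^{w/8}.
$$
Use the first bound for clusters of at least three spheres and the second for
pairs. Let $X$ be the contribution to $\mc N_T(F)$ of the light clusters of a
given window. Lemma~\ref{l:exp} and \eqref{Lam} yield
$$
\log\bb E^N\ee^{\theta X}\le
\theta N\tau\big(\varrho^2\bar q(F)+C\theta+C\tau\big),
$$
with $C$ independent of $\tau$. Choose $\tau$ so that
$C\tau<(q-\bar q(F))/2$. Then
$\bb P^N(X\ge qN\tau)\le\ee^{-cN/\ell_N}\le\ee^{-c\ell_N}$, and we conclude
by summing over the windows.

\subsubsection*{Lower bound.}
We use straight chains, in which collisions simply exchange velocities.
Choose $0<\zeta<\alpha_*/2$ such that $F$ is bounded away from zero on
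$[\alpha_*-2\zeta,\alpha_*+2\zeta]$. Set $V=2\alpha_*$ and
$k=\lfloor\ell_N/4\rfloor$. Place $k$ centres at the points $1,\dots,k$ of
the first coordinate axis, and consider the lines
$$
y_i(t)=V\Big(\frac{i^2}{2k^2}-\frac{it}k\Big),\qquad 1\le i\le k .
$$
They satisfy
$$
y_i(t)-y_j(t)=V\,\frac{j-i}k\Big(t-\frac{i+j}{2k}\Big).
$$
Let $\xi_p(t)$ point along the first axis, with coordinate the $p$-th
smallest of $y_1(t),\dots,y_k(t)$. Take $t_l=l/(2k)$ and $s_l=(2l+1)/(4k)$,
with $J=2k-1$.

The lines $i<j$ cross at time $t_{i+j}$, and this is a collision with impulse
$V(j-i)/k$. Each line takes part in at most one crossing at a given time.
Two lines that cross at $t_l$ therefore occupy the same two adjacent ranks
throughout $[s_{l-1},s_l]$. Any other two lines stay at distance at least
$V/(4k^2)$ during this interval. We have thus defined a $ck^{-2}$-regular
pattern. At least $ck^2$ of its collisions have impulse within $\zeta$ of
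$\alpha_*$.

Take now $r=\lceil C'N/k^2\rceil$ parallel copies of this chain, placed on a
cubic grid of mesh $2$ in the transverse directions. The resulting pattern is
$N^{-2}$-regular and has $m=rk\le CN/\ell_N$ spheres. Its length is at most
$1/(4\ve)$. Its width is $O(r^{1/(d-1)})=o(1/\ve)$, because $r=o(N)$. By
Lemma~\ref{l:plant}, with probability at least $\ee^{-Cm\log N}$ we have
$\mc N_T(F)\ge c\,rk^2$. This exceeds $qNT$ if the constant $C'$ is large.
\end{proof}

\section{Subtypical fluctuations}

\begin{proof}[Proof of Theorem~\ref{t:low}]
$~$
\subsubsection*{Step 1. Comparison with the free motion.}
Fix a window $[0,\tau]$. Write $i\sim j$ if
$\dist(x_i+tv_i,x_j+tv_j)\le\ve$ for some $t\in[0,\tau]$. An \emph{induced
matching} of this graph is a family of disjoint edges no two of which are
joined by an edge. Let $Y$ be the largest size of an induced matching. We
claim that $\mc N_\tau\ge Y$ almost everywhere on $\mc D_N$.

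If $i\sim j$, at least one of these two spheres collides during $[0,\tau]$.
Assign to the edge $\{i,j\}$ the first collision that involves $i$ or $j$.
Suppose that two disjoint edges are assigned the same collision. It then
involves one sphere from each edge, and both spheres have moved freely up to
that time. The two edges are thus joined by an edge. So the assignment is
injective on an induced matching, which proves the claim.

\subsubsection*{Step 2. The mean of $Y$.}
Under $\bb P_0$ and given the velocities, the probability that $i\sim j$ is a
function $p(u)$ of $u=v_i-v_j$, namely the volume of a tube in $\bb T^d$. It
satisfies
$$
\kappa_{d-1}\ve^{d-1}\tau|u|\,\one_{\tau|u|\le1/2}\le p(u)\le
\kappa_{d-1}\ve^{d-1}\tau|u|+\kappa_d\ve^d .
$$
The mean number of edges is therefore at least
$N\tau\bar q-\tau\bar q-CN\tau^2$. The number of edges that are not isolated
is at most the number of triples of distinct labels with $i\sim j$ and
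$i\sim l$. The mean of the latter is at most
$N^3\,\bb E_0[p(v_1-v_2)p(v_1-v_3)]\le CN(\tau+\ve)^2$. The isolated edges
form an induced matching. Setting $\Delta=(\bar q-q)/2$, we can thus find
$\tau_0=\tau_0(d,q)\le1$ such that, for large $N$,
$$
\bb E_0Y\ge(q+\Delta)N\tau,\qquad\tau\in[\tau_0/2,\tau_0].
$$

\subsubsection*{Step 3. Upper bound.}
Deleting a vertex lowers $Y$ by either $0$ or $1$. Changing the data of one
sphere thus changes $Y$ by at most $1$. The bounded differences inequality
\cite{McD} gives $\bb P_0(Y\le\bb E_0Y-u)\le\ee^{-2u^2/N}$ for $u>0$. By
Steps 1 and 2 and by \eqref{ZN},
$$
\bb P^N(\mc N_\tau\le qN\tau)\le\exp\{-2\Delta^2\tau^2N+o(N)\}.
$$
Divide $[0,T]$ into $\lceil T/\tau_0\rceil\le CN^A$ equal windows. If
$q_{N,T}\le q$, one of them has at most $qN\tau$ collisions. By stationarity
the upper bound holds with $c=\Delta^2\tau_0^2/2$.

\subsubsection*{Step 4. Lower bound.}
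Fix $0<\lambda<q/\bar q$, and let $\bb P^N_\lambda$ be the image of $\bb P^N$
under multiplication of all velocities by $\lambda$. This operation only
rescales time. Hence, by Theorem~\ref{t:up},
$$
\bb P^N_\lambda(q_{N,T}\le q)=\bb P^N(q_{N,\lambda T}\le q/\lambda)\to1 .
$$
Moreover
$$
\frac{\de\bb P^N}{\de\bb P^N_\lambda}=\lambda^{dN}
\exp\Big\{\frac{\lambda^{-2}-1}2\sum_i|v_i|^2\Big\}\ge\lambda^{dN}.
$$
It follows that $\bb P^N(q_{N,T}\le q)\ge\frac12\lambda^{dN}$ for large $N$.
We conclude by letting $\lambda\uparrow q/\bar q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:free}]
For $s>0$ and $q>\bar q$ we have
$\bb E^N\ee^{s\mc N_T}\ge\ee^{sqNT}\,\bb P^N(q_{N,T}\ge q)$. By
Theorem~\ref{t:up}, $\liminf_N\psi_{N,T}(s)\ge sq$, and $q$ is arbitrarily
large. The same argument applies to $\mc N_T(F)$ by Theorem~\ref{t:hard}. For
$s\le0$, $0<q<\bar q$ and $T\ge1$, Theorem~\ref{t:low} gives
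$$
0\ge\liminf_{N\to\infty}\psi_{N,T}(s)\ge sq-\frac dT\log\frac{\bar q}q .
$$
Let $T\to\infty$ and then $q\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mc}]
Under $\bb P^N$ we can write $v_i=u+\lambda\hat v_i$, where $u$ is the mean
velocity, $(x_i,\hat v_i)_{i\le N}$ has law $\bb P^N_{\rm mc}$, and $\lambda$
is independent of the latter. The variable $dN\lambda^2$ is chi-squared with
$d(N-1)$ degrees of freedom. By Galilean invariance and scaling,
$\mc N_T(x,v)=\mc N_{\lambda T}(x,\hat v)$. Since $\mc N_T$ is nondecreasing
in $T$,
\begin{align*}
\bb P^N(\lambda\ge1)\,\bb P^N_{\rm mc}(\mc N_T\ge n)&\le
\bb P^N(\mc N_T\ge n),\\
\bb P^N(\lambda\le1)\,\bb P^N_{\rm mc}(\mc N_T\le n)&\le
\bb P^N(\mc N_T\le n),\\
\bb P^N_{\rm mc}(\mc N_T\ge n)&\ge
\bb P^N(\mc N_{T/2}\ge n)-\bb P^N(\lambda>2).
\end{align*}
The probabilities of $\{\lambda\ge1\}$ and $\{\lambda\le1\}$ tend to $1/2$,
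and $\bb P^N(\lambda>2)\le\ee^{-cN}$. Take $n=qNT$ and apply
Theorems~\ref{t:up} and~\ref{t:low}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} R.K.\ Alexander, \emph{The infinite hard sphere system}.
Ph.D.\ thesis, University of California, Berkeley (1975).

\bibitem{BBBC} G.\ Basile, D.\ Benedetto, L.\ Bertini, E.\ Caglioti,
\emph{Asymptotic probability of energy increasing solutions to the
homogeneous Boltzmann equation}. Ann.\ Appl.\ Probab.\ \textbf{34} (2024),
3995--4021.

\bibitem{BBBH} G.\ Basile, D.\ Benedetto, L.\ Bertini, D.\ Heydecker,
\emph{Large time analysis of the rate function associated to the Boltzmann
equation: dynamical phase transitions}. arXiv preprint, January 2025.

\bibitem{BGSS1} T.\ Bodineau, I.\ Gallagher, L.\ Saint-Raymond,
S.\ Simonella, \emph{Statistical dynamics of a hard sphere gas: fluctuating
Boltzmann equation and large deviations}. Ann.\ of Math.\ \textbf{198}
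(2023), 1047--1201.

\bibitem{BGSS2} T.\ Bodineau, I.\ Gallagher, L.\ Saint-Raymond,
S.\ Simonella, \emph{Cluster expansion for a dilute hard sphere gas
dynamics}. J.\ Math.\ Phys.\ \textbf{63} (2022), 073301.

\bibitem{Bo} F.\ Bouchet, \emph{Is the Boltzmann equation reversible? A large
deviation perspective on the irreversibility paradox}. J.\ Stat.\ Phys.\
\textbf{181} (2020), 515--550.

\bibitem{BFK} D.\ Burago, S.\ Ferleger, A.\ Kononenko, \emph{Uniform
estimates on the number of collisions in semi-dispersing billiards}. Ann.\ of
Math.\ \textbf{147} (1998), 695--708.

\bibitem{BI} D.\ Burago, S.\ Ivanov, \emph{Examples of exponentially many
collisions in a hard ball system}. Ergodic Theory Dynam.\ Systems
\textbf{41} (2021), 2754--2769.

\bibitem{Bu} K.\ Burdzy, \emph{An improved upper bound on the number of
billiard ball collisions}. Comm.\ Math.\ Phys.\ \textbf{391} (2022),
107--117; arXiv:2107.10362.

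\bibitem{CIP} C.\ Cercignani, R.\ Illner, M.\ Pulvirenti, \emph{The
mathematical theory of dilute gases}. Springer, New York, 1994.

\bibitem{DHM} Y.\ Deng, Z.\ Hani, X.\ Ma, \emph{Long time derivation of the
Boltzmann equation from hard sphere dynamics}. arXiv:2408.07818.

\bibitem{He} D.\ Heydecker, \emph{Large deviations of Kac's conservative
particle system and energy nonconserving solutions to the Boltzmann equation:
a counterexample to the predicted rate function}. Ann.\ Appl.\ Probab.\
\textbf{33} (2023), 1758--1826.

\bibitem{La} O.E.\ Lanford, \emph{Time evolution of large classical systems}.
Lecture Notes in Physics \textbf{38}, Springer, 1975, 1--111.

\bibitem{Le} C.\ L\'eonard, \emph{On large deviations for particle systems
associated with spatially homogeneous Boltzmann type equations}. Probab.\
Theory Related Fields \textbf{101} (1995), 1--44.

\bibitem{McD} C.\ McDiarmid, \emph{On the method of bounded differences}.
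Surveys in Combinatorics, Cambridge University Press, 1989, 148--188.

\bibitem{Qi} H.\ Qiu, \emph{Example of exponential many collisions of
identical hard disks in the plane}. arXiv:2610.14282.

\bibitem{Re} F.\ Rezakhanlou, \emph{Large deviations from a kinetic limit}.
Ann.\ Probab.\ \textbf{26} (1998), 1259--1340.

\bibitem{Se} D.\ Serre, \emph{Hard spheres dynamics: weak vs strong
collisions}. Arch.\ Ration.\ Mech.\ Anal.\ \textbf{240} (2021), 243--264;
arXiv:2002.09157.

\bibitem{VWT} P.\ Visco, F.\ van Wijland, E.\ Trizac, \emph{Collisional
statistics of the hard-sphere gas}. Phys.\ Rev.\ E \textbf{77} (2008),
041117.

\end{thebibliography}

\end{document}
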